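\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dk}{\partial K}
\newcommand{\dl}{\partial L}
\newcommand{\dkso}{\partial K^{(\infty)}}
\newcommand{\dlso}{\partial L^{(\infty)}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\trapk}{\mathrm{Trap}(\Omega_K)}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\eop}{\hfill\rule{6pt}{6pt}\medskip}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\sc Generic rigidity of travelling times\\ in scattering by obstacles}
\end{center}
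\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\sc Abstract.}
{\footnotesize
We prove that, among generic smooth obstacles in $\R^n$, the travelling times of scattering rays determine the rays themselves, and hence the whole part of the boundary that the rays can reach. Nothing is assumed about convexity, conjugate points or the size of the trapped set, and the exceptional obstacles form a set of infinite codimension. Exceptions do exist: we construct two planar obstacles which satisfy the usual non-degeneracy conditions and have identical travelling times, but whose reachable parts are different.\par}

\section{Introduction}

Let $n\geq 2$ and $d=n-1$. An {\it obstacle} is a compact $n$-dimensional submanifold $K$ of $\R^n$ with $C^\infty$ boundary and connected exterior $\Omega_K=\overline{\R^n\setminus K}$. All obstacles lie inside a fixed sphere $S_0$. For $x,y\in S_0$, a generalised geodesic of Melrose and Sj\"ostrand \cite{MS} that runs in $\Omega_K$ from $x$ to $y$ is called an {\it $(x,y)$-geodesic}, and $\TT_K(x,y)$ denotes the set of lengths of all $(x,y)$-geodesics. Obstacles $K$ and $L$ have {\it almost the same travelling times} if $\TT_K(x,y)=\TT_L(x,y)$ for almost every $(x,y)\in S_0\times S_0$.

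Write $S^*_+(S_0)$ for the set of unit vectors on $S_0$ that point inwards, and $\gamma_K(\sigma)$ for the geodesic issued from $\sigma\in S^*_+(S_0)$. An $(x,y)$-geodesic is {\it simply reflecting} if it is a billiard trajectory with finitely many reflections and no tangency to $\dk$. It is then {\it regular} if the map from initial vectors to pairs of end points is a local diffeomorphism at its initial vector. The set $\trapk$ consists of the unit vectors whose geodesic is bounded in at least one direction of time.

An example of Livshits (Ch.~5 in \cite{M}) shows that an open piece of $\dk$ can be hidden from all rays that come from outside. The most one can hope to recover is therefore the following set.

\begin{definition}\label{d1}
The {\rm reachable part} $\dkso$ of $\dk$ is the closure of the set of reflection points of all simply reflecting $(x,y)$-geodesics, $x,y\in S_0$.
\end{definition}

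Noakes and Stoyanov \cite{NS1}, following Stoyanov's work \cite{St1} on the scattering length spectrum, considered a generic class $\LL_0$ of obstacles. It is defined by three conditions: a condition of \cite{MS} that makes the generalised geodesic flow well defined (it holds if no line has contact of infinite order with $\dk$); $\dk$ has no flat open subset; and $\gamma_K(\sigma)$ is simply reflecting and regular for almost all $\sigma$. Their main theorem says that if $K,L\in\LL_0$ have almost the same travelling times, then the non-trapped parts of the two flows are conjugate, by a time preserving homeomorphism which is the identity outside $S_0$.

A conjugacy does not tell us where the rays go inside $S_0$. The equality $K=L$ has been deduced for star-shaped obstacles \cite{NS1} and for finite disjoint unions of strictly convex bodies (\cite{NS2} for $n\geq3$ and \cite{NS3} for $n=2$; see \cite{GNS} for Riemannian versions). For obstacles of general shape, the strongest result we know is due to Stoyanov \cite{St2}. Besides non-degeneracy, it assumes that both obstacles meet two conditions: the trapped vectors in $S^*_+(S_0)$ form a totally disconnected set, and rays with two conjugate points on the boundary occur only in codimension two. The first condition already fails for two discs in the plane, and it is left open in \cite{St2} whether the second is generic.

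Here we remove all assumptions of this kind for generic obstacles. Our class of obstacles is defined by a condition on the boundary alone. Given $z\in\dk$, choose a coordinate axis transversal to $\dk$ at $z$. Up to the order of the coordinates, $\dk$ near $z$ is a graph $\{z+(\xi,\phi(\xi))\}$, where $\xi\in\R^d$ and $\phi(0)=0$. The {\it coefficients of $\dk$ at $z$} of order $q\geq1$ are the Taylor coefficients of $\phi$ at $0$ of order $q$. Those of order $0$ are the coordinates of $z$.

\begin{definition}\label{d2}
An obstacle $K$ belongs to the class $\GG$ if, for every finite set of points of $\dk$ and every choice of axes, there is $N$ such that the coefficients of order $>N$ at these points are algebraically independent over the field generated by the coefficients of order $\leq N$.
\end{definition}

The class $\GG$ is residual in the $C^\infty$ topology, and its complement has infinite codimension in the following sense.

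\begin{proposition}\label{p1}
Let $X$ be a closed $d$-dimensional manifold and let $r\geq0$. There is a residual set of maps $f\in C^\infty(X\times\R^r,\R^n)$ with the following property: whenever $f(\cdot,s)$ embeds $X$ onto the boundary of an obstacle, that obstacle is in $\GG$. Moreover $\GG\subset\LL_0$.
\end{proposition}

Our main result says that on $\GG$ the conjugacy of \cite{NS1} is the identity.

\begin{theorem}\label{t1}
For $K,L\in\GG$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $K$ and $L$ have almost the same travelling times;
\item[\rm(ii)] $\gamma_K(\sigma)=\gamma_L(\sigma)$ for every $\sigma\in S^*_+(S_0)$;
\item[\rm(iii)] $\dkso=\dlso$.
\end{enumerate}
\end{theorem}

The proof is local. It also applies to partial data, and it gives information when only one of the obstacles is generic. We say that an obstacle has {\it finite type} if no line has contact of infinite order with its boundary.

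\begin{corollary}\label{c1}
Let $K\in\GG$.
\begin{enumerate}
\item[\rm(a)] If $\trapk$ has empty interior and $L\in\GG$ has almost the same travelling times as $K$, then $L=K$.
\item[\rm(b)] Let $L\in\GG$, and let $\TT_K(x,y)\subset\TT_L(x,y)$ for almost all $(x,y)$ in an open set $W\subset S_0\times S_0$. Then $\dk=\dl$ near each reflection point of each simply reflecting geodesic in $\Omega_K$ whose pair of end points is in $W$.
\item[\rm(c)] If $\trapk$ has measure zero and $L$ is any obstacle of finite type with almost the same travelling times as $K$, then $\Area(\dl)\geq\Area(\dk)$, with equality only for $L=K$.
\end{enumerate}
\end{corollary}

One would like Theorem \ref{t1} to hold for all obstacles, or at least for all those covered by \cite{NS1}. This is false.

\begin{theorem}\label{t2}
There are obstacles $K,L\in\LL_0$ in $\R^2$ such that $\TT_K(x,y)=\TT_L(x,y)$ for all $x,y\in S_0$, while $\dkso$ is not contained in $L$.
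\end{theorem}

In Livshits' example the ambiguity concerns only points that no ray reaches. In Theorem \ref{t2} an open set of rays follows different paths in the two exteriors.

Theorem \ref{t1} does not contain the earlier uniqueness theorems, which allow $C^3$ boundaries and special shapes such as balls. We do not decide whether every obstacle with a trapped set of measure zero is determined by its travelling times, whether a generic $K$ is rigid among {\it all} obstacles $L$, or whether Theorem \ref{t2} has an analogue for $n\geq3$.

The idea of the proof of Theorem \ref{t1} is to apply derivations of the field $\R$ to the Taylor series of a travelling time. For an obstacle in $\GG$ these act like arbitrary deformations of the boundary, and they turn the equality of travelling times into a linear functional equation. Using derivations to linearise algebraic relations is a standard device of differential algebra, and our treatment of the linear equation is a variant of Abel's method of elimination, familiar from web geometry. Multijet transversality, used in \S\ref{s3}, was applied to generic properties of reflecting rays by Petkov and Stoyanov \cite{PS}. Theorem \ref{t2} is proved in \S\ref{s4}.

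\section{Proof of Theorem \ref{t1}}\label{s2}

The main step is to show that the end points and the length of a single ray almost always identify it. Here the second obstacle is arbitrary, and no relation between the two obstacles is assumed.

\begin{theorem}\label{t3}
Let $K\in\GG$ and let $L$ be any obstacle. For almost every $(x,y)\in S_0\times S_0$ the following holds. If $\gamma$ and $\delta$ are simply reflecting $(x,y)$-geodesics of equal length, in $\Omega_K$ and $\Omega_L$ respectively, then they have the same initial direction, and either $\delta=\gamma$ or $\delta$ has more reflections than $\gamma$.
\end{theorem}

We need several lemmas. The first allows us to disregard tangencies. Statements of this kind appear in \cite{NS1} and \cite{PS}, and a proof is given in the Appendix.

\begin{lemma}\label{l1}
Every $K\in\GG$ has finite type. If $K$ has finite type, then:
\begin{enumerate}
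\item[\rm(a)] for almost every $(x,y)$, all $(x,y)$-geodesics are simply reflecting;
\item[\rm(b)] for almost every $\sigma\in S^*_+(S_0)$, the geodesic $\gamma_K(\sigma)$ returns to $S_0$ and is simply reflecting;
\item[\rm(c)] almost every unit vector based on $\dk$ generates a geodesic without tangencies.
\end{enumerate}
\end{lemma}

Let $K$ be any obstacle, and let $\gamma$ be a simply reflecting geodesic with ends $x_0,x_{k+1}\in S_0$ and reflection points $x_1,\dots,x_k$. The geodesics close to $\gamma$ form a manifold of dimension $2d$. Their vertices $X_i$, and the lengths $\ell_i$ and unit directions $e_i$ of their segments, are smooth functions on this manifold, with
$$X_{i+1}-X_i=\ell_ie_i\qquad(0\leq i\leq k).$$
Each of the pairs $(X_i,X_{i+1})$ and $(X_{i+1},e_i)$ determines the geodesic smoothly, and so provides local coordinates. In particular $X_i$ is a submersion to $\dk$ for $1\le i\le k$.

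Choose coordinates $w=(w_1,\dots,w_{2d})$ centred at $\gamma$, and replace all these functions by their Taylor series. These belong to the integral domain $R=\R[[w]]$. A {\it vector field} will mean an operator $Z=\sum c_\mu\,\partial/\partial w_\mu$ with $c_\mu\in R$. It is {\it non-singular} if some $c_\mu(0)\neq0$, and in that case $Z=\partial/\partial w_1$ in suitable formal coordinates. We say that $Z$ {\it kills} $F$ if $ZF=0$. By the previous paragraph,
\begin{equation}\label{e1}
\mbox{no non-singular field kills $(X_i,X_{i+1})$ or $(X_{i+1},e_i)$.}
\end{equation}
For $1\leq i\leq k$ write $\dk$ near $x_i$ as a graph, as in the Introduction. With the order of coordinates chosen for that point, the law of reflection gives
\begin{equation}\label{e2}
X_i=x_i+(\xi_i,\phi_i(\xi_i)),\qquad e_{i-1}-e_i=a_i\,(-\nabla\phi_i(\xi_i),1),
\end{equation}
where $\xi_i\in R^d$, $\xi_i(0)=0$, $a_i\in R$ and $a_i(0)\neq0$. We regard $\phi_i$ as a formal series too.

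A {\it derivation of $\R$} is an additive map $D:\R\to\R$ with $D(st)=sDt+tDs$. If $F$ is a subfield of $\R$, any real values prescribed on a set that is algebraically independent over $F$ are taken by some derivation that vanishes on $F$ (Ch.~VIII, \S5 in \cite{La}). We let $D$ act on power series coefficient by coefficient, in the coordinates currently in use. This is a derivation of $R$ that commutes with each $\partial/\partial w_\mu$. For a series $\phi$ and $\xi\in R^d$ with $\xi(0)=0$ we have
\begin{equation}\label{e3}
D(\phi(\xi))=(D\phi)(\xi)+\la\nabla\phi(\xi),D\xi\ra .
\end{equation}
Indeed, this is clear for polynomials $\phi$, and each coefficient in (\ref{e3}) involves only finitely many terms of $\phi$.

\begin{lemma}\label{l2}
Let $0\leq p<i\leq k+1$ and $\tau\in R$. Put $A=X_{p+1}-\tau e_p$ and $T=\tau+\sum_{p<l<i}\ell_l$. For every vector field $Z$ and every derivation $D$ of $\R$,
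\begin{align}
ZT&=\la e_{i-1},ZX_i\ra-\la e_p,ZA\ra,\label{e4}\\
DT&=\la e_{i-1},DX_i\ra-\la e_p,DA\ra+\sum_{p<l<i}a_l\,g_l(\xi_l),\label{e5}
\end{align}
where $g_l=D\phi_l+\la(-\nabla\phi_l,1),Dx_l\ra$ is a power series in $d$ variables.

Suppose also that $K\in\GG$ and that the points $x_l$, $p<l<i$, are distinct. Then for any one of these indices $l_0$ and any homogeneous polynomial $h$ of sufficiently high degree, $D$ can be chosen so that $g_{l_0}=h$ and $g_l=0$ for $l\neq l_0$.
\end{lemma}

\noindent{\bf Proof:}
Let $\Delta$ be $Z$ or $D$. From $\la e_l,e_l\ra=1$ we get $\la e_l,\Delta e_l\ra=0$. Hence $\Delta\ell_l=\la e_l,\Delta X_{l+1}-\Delta X_l\ra$ and $\Delta\tau=\la e_p,\Delta X_{p+1}-\Delta A\ra$. Adding these gives
$$\Delta T=\la e_{i-1},\Delta X_i\ra-\la e_p,\Delta A\ra+\sum_{p<l<i}\la e_{l-1}-e_l,\Delta X_l\ra .$$
By (\ref{e2}) and the chain rule, each term of the last sum vanishes for $\Delta=Z$. By (\ref{e2}) and (\ref{e3}), it equals $a_lg_l(\xi_l)$ for $\Delta=D$.

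For the last assertion take $N$ from Definition \ref{d2}, and let $\deg h>N$. Choose $D$ to vanish on the field generated by the coefficients of order $\leq N$, and prescribe it on the remaining coefficients so that $D\phi_{l_0}=h$ and $D\phi_l=0$ for $l\neq l_0$.
\eop

The next lemma is purely algebraic.

\begin{lemma}\label{l3}
Let $\xi\in R^d$ and $a\in R$ be non-zero, with $\xi(0)=0$. Let $b_1,\dots,b_m\in R$, and let $Z_1,\dots,Z_m$ be non-singular vector fields. Suppose that for every homogeneous polynomial $h$ of sufficiently high degree there are $c_1,\dots,c_m\in R$ with
$$a\,h(\xi)=\sum_{j=1}^m b_jc_j,\qquad Z_jc_j=0\quad(1\leq j\leq m).$$
Then $m\geq 1$ and $Z_j\xi=0$ for some $j$.
\end{lemma}

\noindent{\bf Proof:}
We work with differential operators whose coefficients lie in the field of fractions $Q$ of $R$. Starting from $P_0=1$, we construct operators $P_j=M_jP_{j-1}$, where
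$$M_j=Z_j^{r_j}+\sum_{s<r_j}q_{js}Z_j^s,\qquad q_{js}\in Q,$$
such that $P_j(b_jc)=0$ whenever $Z_jc=0$.

Given $P_{j-1}$, use coordinates in which $Z_j=\partial/\partial w_1$, and write $P_{j-1}(b_jc)=\sum_\alpha f_\alpha\,\partial^\alpha c$. The sum is finite, and the $f_\alpha\in Q$ do not depend on $c$. The vectors $(Z_j^sf_\alpha)_\alpha$, $s=0,1,\dots$, lie in a finite-dimensional space over $Q$, so they are linearly dependent. Thus some $M_j$ of the stated form annihilates every $f_\alpha$. If $Z_jc=0$, then $Z_j\partial^\alpha c=0$ for all $\alpha$, and so $M_j$ annihilates $\sum f_\alpha\partial^\alpha c$. This completes the construction. The operator $P_m$ has every $P_j$ as a right factor. Hence $P_m(a\,h(\xi))=0$ for all $h$ as in the statement.

Suppose that $Z_j\xi\neq0$ for all $j$. Choose a real linear form $\lambda$ such that $u=\lambda(\xi)$ satisfies $u\neq0$ and $Z_ju\neq0$ for all $j$. This excludes only finitely many proper subspaces of linear forms. Since
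$$u^{-q}Z_j(fu^q)=Z_jf+q\,f\,Z_ju/u,$$
the expression $u^{-q}P_m(au^q)$ is a polynomial in $q$ over $Q$. Its leading coefficient is $a\prod_j(Z_ju/u)^{r_j}\neq0$. But taking $h=\lambda^q$ shows that this polynomial vanishes for all large integers $q$, a contradiction.
\eop

The first consequence is that an obstacle in $\GG$ never focuses a family of rays perfectly. The point $A$ below may be a virtual source, lying on the extension of a segment.

\begin{lemma}\label{l4}
Let $K\in\GG$, let $0\leq p$ and $p+2\leq i\leq k+1$, and suppose that $x_{p+1},\dots,x_{i-1}$ are distinct. If $A=X_{p+1}-\tau e_p$ with $\tau\in R$, then no non-singular vector field kills both $A$ and $X_i$.
\end{lemma}

\noindent{\bf Proof:}
Suppose that $Z$ does, and choose coordinates with $Z=\partial/\partial w_1$. By (\ref{e4}), $ZT=0$. Any derivation $D$ of $\R$ commutes with $Z$, so $Z$ kills $DT$, $DA$ and $DX_i$. Apply Lemma \ref{l2} with $l_0=i-1$. For each homogeneous $h$ of high degree we obtain $D$ with
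$$a_{i-1}h(\xi_{i-1})=DT-\la e_{i-1},DX_i\ra+\la e_p,DA\ra .$$
Now use Lemma \ref{l3} with all $Z_j=Z$, taking for the $b_j$ the constant $1$ and the components of $e_{i-1}$ and $e_p$. It gives $Z\xi_{i-1}=0$. So $Z$ kills $X_{i-1}$ and $X_i$, contrary to (\ref{e1}).
\eop

We shall use the fact that {\it a smooth function $f$ vanishes to infinite order at almost every point of its zero set}. Indeed, the zeros of finite order lie in the countably many hypersurfaces $\{\partial^\alpha f=0,\ d(\partial^\alpha f)\neq0\}$.

\begin{lemma}\label{l5}
Let $K\in\GG$. For almost every $\sigma\in S^*_+(S_0)$, the geodesic $\gamma_K(\sigma)$ is regular and its reflection points are distinct.
\end{lemma}

\noindent{\bf Proof:}
By Lemma \ref{l1}(b) it is enough to work in a small neighbourhood of a simply reflecting geodesic. For almost every geodesic $\gamma$ in it, each equality $x_p=x_i$ between reflection points implies $X_p=X_i$ in $R^n$. If such an equality occurs, choose one with $p<i$ and $i-p$ minimal. Then $i\geq p+2$, and the points $x_{p+1},\dots,x_{i-1}$ are distinct. Since $\xi_i$ is part of a coordinate system, some non-singular field kills $X_i=X_p$. This contradicts Lemma \ref{l4} with $A=X_p$.

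Next consider the Jacobian matrix of $(X_0,X_{k+1})$ in local coordinates. For almost every $\gamma$, the reflection points are distinct and each minor that vanishes at $\gamma$ is zero in $R$. Suppose that the rank at $\gamma$ is $\rho<2d$. Then some minor of size $\rho$ is invertible in $R$, and all minors of size $\rho+1$ are zero. Cramer's rule gives a non-singular field killing $X_0$ and $X_{k+1}$. This contradicts (\ref{e1}) if $k=0$, and Lemma \ref{l4} with $A=X_0$ if $k\geq1$.
\eop

\noindent{\bf Proof of Theorem \ref{t3}:}
For each of the two obstacles, the regular geodesics are covered by countably many smooth families parametrised by their end points. We exclude the following null sets of pairs $(x,y)$:
\begin{itemize}
\item the end points of simply reflecting geodesics, for $K$ or $L$, that are not regular (Sard's theorem);
\item the end points of simply reflecting geodesics in $\Omega_K$ with a repeated reflection point (Lemma \ref{l5});
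\item for each family for $K$ and each family for $L$, the zeros of finite order of the difference of their length functions.
\end{itemize}
Let $\gamma$ and $\delta$ have equal lengths and common end points outside these sets. Use the same coordinates $w$ on $S_0\times S_0$ for both families. Keep the notation above for $\gamma$. Let $\delta$ have $m$ reflections, and denote the corresponding objects for $\delta$ by $Y_j,e'_j,\eta_j,a'_j,g'_j$. Then $X_0=Y_0$ and $X_{k+1}=Y_{m+1}$, and the two total lengths define the same element $T$ of $R$.

\medskip
\noindent{\it Step 1: the end directions agree.}
We argue as in \S2 of \cite{NS1}. Formula (\ref{e4}) for the two families, with $A=X_0$, shows that $e_0-e'_0=c\nu$ for some $c\in R$, where $\nu$ is the unit normal to $S_0$ at $X_0$. Hence
$$0=\la e_0-e'_0,e_0+e'_0\ra=c\,\la\nu,e_0+e'_0\ra .$$
The last factor is non-zero, because both directions point inwards. So $e_0=e'_0$, and in the same way $e_k=e'_m$.

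\medskip
\noindent{\it Step 2: matching the reflections.}
Apply (\ref{e5}) to $T$ for both families. By Step 1 the terms from the end points cancel, so for every derivation $D$ of $\R$,
$$\sum_{l=1}^ka_l\,g_l(\xi_l)=\sum_{j=1}^ma'_j\,g'_j(\eta_j).$$
Fix $i$ with $1\leq i\leq k$. By Lemma \ref{l2}, for each homogeneous $h$ of high degree there are series $g'_j$ such that
\begin{equation}\label{e6}
a_i\,h(\xi_i)=\sum_{j=1}^ma'_j\,g'_j(\eta_j).
\end{equation}

Write $\VV(F)$ for the $R$-module of vector fields that kill $F$. We claim that $\VV(Y_j)\subset\VV(X_i)$ for some $j\in\{1,\dots,m\}$. For each $j$, complete $\eta_j$ to a coordinate system $(\eta_j,\zeta)$. Then $\VV(Y_j)$ is generated by the fields $\partial/\partial\zeta_\mu$. If the claim fails, then for each $j$ one of these fields, say $Z_j$, satisfies $Z_j\xi_i\neq0$. As $Z_j$ kills $g'_j(\eta_j)$, equation (\ref{e6}) contradicts Lemma \ref{l3}.

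For the index $j=j(i)$ given by the claim, $\xi_i$ is a series in $\eta_j$ alone. Its linear part has rank $d$, so this series is invertible. Therefore
$$\VV(X_i)=\VV(Y_{j(i)}).$$
By (\ref{e1}) and Lemma \ref{l4}, the modules $\VV(X_1),\dots,\VV(X_k)$ are distinct. Thus $i\mapsto j(i)$ is injective, and $m\geq k$.

\medskip
\noindent{\it Step 3: the case $m=k$.}
Now $\VV(Y_1),\dots,\VV(Y_k)$ are the distinct modules $\VV(X_1),\dots,\VV(X_k)$ in some order. We prove by induction that $X_l=Y_l$ and $e_l=e'_l$ for $0\le l\leq k$. The case $l=0$ is Step 1. Assume this for $l\leq p$, where $p<k$. Then
$$Y_{p+1}=X_{p+1}-\tau e_p\quad\mbox{for some }\tau\in R .$$
Let $i$ be the index with $\VV(X_i)=\VV(Y_{p+1})$. We have $i>p$, for otherwise $\VV(Y_i)=\VV(Y_{p+1})$. Choose a non-singular field $Z$ in this module. Lemma \ref{l4} with $A=Y_{p+1}$ rules out $i\geq p+2$. So $i=p+1$, and
$$0=Z(\tau e_p)=(Z\tau)e_p+\tau Ze_p .$$
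Since $\la e_p,Ze_p\ra=0$, it follows that $\tau Ze_p=0$. By (\ref{e1}) we have $Ze_p\neq0$. Hence $\tau=0$, that is, $X_{p+1}=Y_{p+1}$. The partial derivatives of this common series determine the unit normals to both boundaries up to sign. The law of reflection then gives $e_{p+1}=e'_{p+1}$, which completes the induction. Setting $w=0$ yields $\gamma=\delta$.
\eop

\noindent{\bf Proof of Theorem \ref{t1}:}
Both obstacles have finite type, so both flows are continuous \cite{MS}. It is therefore enough, for (ii), to prove $\gamma_K(\sigma)=\gamma_L(\sigma)$ for almost all $\sigma$.

Assume (i). By Lemma \ref{l1}(a), for almost every $(x,y)$ each $(x,y)$-geodesic $\gamma$ in $\Omega_K$ has the same length as some $(x,y)$-geodesic $\delta$ in $\Omega_L$, and both are simply reflecting. Applying Theorem \ref{t3} to $(K,L)$ and to $(L,K)$ gives $\gamma=\delta$. By Lemma \ref{l5}, the vectors $\sigma$ for which the end points of $\gamma_K(\sigma)$ fall in a given null set form a null set. This proves (ii).

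Clearly (ii) implies (i). It also implies (iii), since in Definition \ref{d1} one may use only the geodesics from a dense set of $\sigma$, for instance those that are simply reflecting for both obstacles.

Finally assume (iii), and let $\gamma_K(\sigma)$ and $\gamma_L(\sigma)$ be simply reflecting. Suppose that they agree up to a point $z$ where one of them, say the first, is reflected. The reflection points of nearby geodesics fill a neighbourhood of $z$ in $\dk$, and by (iii) this neighbourhood lies in $\dl$. So the two boundaries coincide near $z$, and both geodesics leave $z$ in the same direction. By induction they are equal, which gives (ii).
\eop

\noindent{\bf Proof of Corollary \ref{c1}:}
(a) The non-trapped vectors are dense. Hence non-trapped geodesics pass through a dense subset of $\Omega_K$, and have transversal reflections at a dense subset of $\dk$. By Theorem \ref{t1}(ii), $\Omega_K\subset\Omega_L$ and $\dk\subset\dl$. The connected set $\R^n\setminus L$ does not meet $\dk$, so it lies in $\R^n\setminus K$. Thus $K=L$.

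(b) Let $\gamma$ be such a geodesic. As in the proof of Theorem \ref{t1}, almost every geodesic close to $\gamma$ is also a geodesic in $\Omega_L$. The reflection points of these geodesics lie in $\dl$, and they are dense in a neighbourhood in $\dk$ of each reflection point of $\gamma$.

(c) Let $N_K(\sigma)$ and $N_L(\sigma)$ be the numbers of reflections of $\gamma_K(\sigma)$ and $\gamma_L(\sigma)$. By Lemmas \ref{l1} and \ref{l5} and Theorem \ref{t3}, for almost all $\sigma$ we have $N_L(\sigma)\geq N_K(\sigma)$, with equality only if $\gamma_L(\sigma)=\gamma_K(\sigma)$. The billiard maps preserve the Liouville measure $\mu$. The outgoing unit vectors over $\dl$ have total measure $c\,\Area(\dl)$, where $c$ depends only on $n$, and each of them occurs at most once among the geodesics $\gamma_L(\sigma)$. For $K$, almost every outgoing vector does occur, by the assumption on $\trapk$ and Lemma \ref{l1}(c). Therefore
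$$c\,\Area(\dl)\geq\int N_L\,d\mu\geq\int N_K\,d\mu=c\,\Area(\dk).$$
If the areas are equal, then almost all geodesics coincide, so $\dk\subset\dl$. Equality of the areas now forces $\dk=\dl$, and hence $K=L$.
\eop

\section{Generic Obstacles}\label{s3}

In this section we prove Proposition \ref{p1}. The inclusion $\GG\subset\LL_0$ follows from Lemmas \ref{l1} and \ref{l5}, since a boundary of finite type has no flat open subset.

Fix integers $k,N\geq1$ and a choice of $k$ coordinate axes. Let $\mu_N$ be the number of coefficients of order $\leq N$ at $k$ points. Consider the space of $k$-fold $N$-jets of maps $f:X\times\R^r\to\R^n$. Let $U$ be the open subset on which, at each of the $k$ source points $(\cdot\,,s)$, the map $f(\cdot,s)$ is an immersion transversal to the corresponding axis. Taking the coefficients of the $k$ immersed hypersurfaces defines a smooth map $\pi:U\to\R^{\mu_N}$. It is a submersion. Indeed, at each point separately we may translate $f$, and add to its component along the axis any polynomial in the other components.

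Let $V\subset\R^{\mu_N}$ be an algebraic set defined over $\Q$, of codimension greater than $k(d+r)$. It is a finite union of submanifolds of codimension greater than $k(d+r)$, and so is $\pi^{-1}(V)$. The manifold of $k$-tuples of distinct source points has dimension $k(d+r)$. By the multijet transversality theorem (Theorem II.4.13 in \cite{GG}), the $k$-fold jet of $f$ avoids $\pi^{-1}(V)$ for a residual set of $f$. There are countably many choices of $k$, $N$, the axes and $V$, so one residual set serves for all of them.

Let $f$ belong to this set, let $f(\cdot,s)$ embed $X$ onto $\dk$, and take $k$ distinct points of $\dk$. Denote by $F_N$ the field generated by the coefficients of order $\leq N$ at these points, and by $t_N$ its transcendence degree over $\Q$. The vector of these coefficients lies in an algebraic set over $\Q$ of dimension at most $t_N$. Hence
$$\mu_N-t_N\leq k(d+r)\qquad\mbox{for all }N.$$
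The integers $\mu_N-t_N$ are non-decreasing, so they are constant from some $N_0$ on. For $N>N_0$ the transcendence degree of $F_N$ over $F_{N_0}$ is then $\mu_N-\mu_{N_0}$. This says that the coefficients of orders $N_0+1,\dots,N$ are algebraically independent over $F_{N_0}$. Thus $K\in\GG$.
\eop

\section{Two Concentric Mirrors}\label{s4}

We now prove Theorem \ref{t2}. Reflections in two concentric circles commute, as do reflections in confocal conics; see \cite{G} for these classical facts and their relation to Ivrii's conjecture. To exploit this, we confine the rays entering a cavity to a narrow beam which never meets the edges of two circular mirrors. The beam is produced by a variant of the hyperbolic trumpet of non-imaging optics, and it is controlled by the flow-line principle of Winston and Welford \cite{WW}.

Write $z=(z_1,z_2)$ for points of $\R^2$, and describe a direction by its angle $\alpha$ with the $z_1$-axis. An oriented line $\{z_2\cos\alpha-z_1\sin\alpha=p\}$ has coordinates $(\alpha,p)$.

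\medskip
\noindent{\it Step 1: the funnel.}
Fix a small $\epsilon>0$, and let $F_\pm=(0,\pm f)$ be the foci of the hyperbola $z_2^2-\epsilon^2z_1^2=1$. Take $h>f$. Let $C_+$ be a compact convex domain lying above the upper branch, whose boundary is smooth, has positive curvature, and contains the part of that branch with $z_2\leq h$. Let $P_+$ be the point with $z_1>0$ at which a line through $F_-$ touches $C_+$. Let $\Gamma_+$ be the arc of $\partial C_+$ from $(0,1)$ to $P_+$ that faces $F_-$. Let $E_+$ be the half-line that continues $F_-P_+$ beyond $P_+$, and $\theta$ its direction. For large $h$ we have $0<\theta<2\epsilon$.

Define $C_-,\Gamma_-,E_-$ by reflection in the $z_1$-axis. Put $I=\{0\}\times[-1,1]$, and let $G\subset\{z_1\geq0\}$ be the closed region bounded by $I$, $\Gamma_\pm$ and $E_\pm$. Let $\Sigma$ be a vertical cross-section of $G$ to the right of $C_\pm$.

\begin{lemma}\label{l6}
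There is an open set $\BB$ of oriented lines, all meeting $\Sigma$ and having $|\alpha|\leq\theta$, with the following properties.
\begin{enumerate}
\item[\rm(a)] The boundary of $\BB$ lies in the union of two curves $\{p=p_\pm(\alpha)\}$, where $p_\pm\in C^\infty[-\theta,\theta]$.
\item[\rm(b)] A billiard trajectory outside $C_+\cup C_-$ that crosses $I$ from left to right stays in $G$ as long as it has not reached $\Sigma$. If it reaches $\Sigma$, it does so along a line of $\BB$.
\item[\rm(c)] A trajectory that crosses $\Sigma$ along a reversed line of $\BB$ stays in $G$ as long as it has not reached $I$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Reflect in $\Gamma_+$ the rays issued from $F_-$, and call the resulting half-lines {\it $(+)$-rays}. The $(+)$-ray from $z\in\Gamma_+$ has direction $2\vartheta(z)-\arg(z-F_-)$, where $\vartheta(z)$ is the direction of the tangent. Along $\Gamma_+$ this increases from $-\pi/2$ to $\theta$, with positive derivative up to and including $P_+$. As always for reflection in a convex mirror, these half-lines are disjoint. They fill the part of $\{z_1\geq0\}$ below $\Gamma_+\cup E_+$. Let $\alpha_+(z)$ be the direction of the $(+)$-ray through $z\in G$, and define the $(-)$-rays and $\alpha_-(z)$ symmetrically. Both functions are continuous on $G$.

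By the focal property of the hyperbola, $\alpha_+(z)=\arg(z-F_+)$ when $z_2\leq f$, and $\alpha_-(z)=\arg(z-F_-)$ when $z_2\geq-f$. Consequently
\begin{equation}\label{e7}
\alpha_\pm=\mp\pi/2\ \mbox{ on }I,\qquad \alpha_+=\alpha_-\ \mbox{ on }E_+\cup E_-,
\end{equation}
and reflection at a point of $\Gamma_+\cup\Gamma_-$ acts on directions by $\alpha\mapsto\alpha_++\alpha_--\alpha$.

Let the {\it beam} be the set of $(z,\alpha)$ with $z\in G$ and $\alpha_+(z)<\alpha<\alpha_-(z)$. Consider a straight segment in $G$ with direction $\alpha$. If $\alpha=\alpha_+$ or $\alpha=\alpha_-$ at one of its points, then the segment lies in a $(+)$-ray or a $(-)$-ray, and none of its points is in the beam. (The line $F_-P_+$, which contains the last $(+)$-ray $E_+$, meets $G$ within a $(-)$-ray, and symmetrically.) By continuity, a segment with one point in the beam lies entirely in it. By (\ref{e7}) such a segment does not meet $E_\pm$. Reflections at $\Gamma_\pm$ also preserve the beam. So a trajectory can enter or leave the beam only through $I$, and every direction with $|\alpha|<\pi/2$ over $I$ belongs to the beam.

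Let $\BB$ be the set of lines determined by the points of the beam over $\Sigma$. Then (b) and (c) hold. The boundary of $\BB$ consists of lines of $(\pm)$-rays that meet $\Sigma$. These are the $(\pm)$-rays with $|\alpha|\leq\theta$, and each of the two families is smoothly parametrised by $\alpha$. This proves (a).
\eop

We now shrink the funnel towards the origin by a small factor $\kappa$, keeping the notation. The curves in (a) become $\{p=\kappa p_\pm(\alpha)\}$.

\medskip
\noindent{\it Step 2: the two mirrors.}
Put $O=(0,1)$, $\beta_1=\pi/6$, $\beta_2=\pi/12$ and $R_i=1/\cos\beta_i$. Consider a line close to the $z_1$-axis, at distance $\rho$ from $O$. Reflect it from the inside in the circle with centre $O$ and radius $R_i$. The effect is to rotate the line about $O$ by the angle $2\arccos(\rho/R_i)$. The path between the feet of the perpendiculars from $O$ to the two lines has length $2(R_i^2-\rho^2)^{1/2}$. Hence one reflection in each of the two circles gives a map $S$ of lines, and a path length, that {\it do not depend on the order of the reflections}.

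Since $2\beta_1+2\beta_2=\pi/2$, the $z_1$-axis is mapped to the line $z_1=1$, oriented upwards. The reflection points are
$$v_1=(\tan\beta_1,0),\qquad v_2=(1,1-\tan\beta_2)$$
for one order, and
$$v'_1=(\tan\beta_2,0),\qquad v'_2=(1,1-\tan\beta_1)$$
for the other. Each of the two paths from the origin to $q=(1,2)$ is a simple polygonal line.

\medskip
\noindent{\it Step 3: sending the beam back.}
On the pencil $\{p=0\}$ we have $\rho=\cos\alpha=1+O(\alpha^2)$. So $S(\alpha,0)$ has direction $\pi/2+\alpha+O(\alpha^2)$ and passes within $O(\alpha^2)$ of the point $(1,1)$. Near $q$ these lines form a smooth foliation, whose orthogonal curve through $q$ has curvature $1$ at $q$. Let $M_0$ be the arc of this curve that corresponds to $|\alpha|\leq2\theta$. Fix $\epsilon$ so small that $M_0$ has non-zero curvature, the lines with $|\alpha|<3\theta$ foliate a neighbourhood of $M_0$, and their paths stay within $1/100$ of the two polygonal lines of Step 2.

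Extend $p_\pm$ smoothly to $[-3\theta,3\theta]$. As $\kappa\to0$, the curves $\{p=\kappa p_\pm(\alpha)\}$ tend to the pencil in $C^\infty$. For small $\kappa$, their images under $S$ therefore give two foliations of a fixed neighbourhood of $M_0$, with unit direction fields $n_+$ and $n_-$. Let $M$ be the arc through $q$, close to $M_0$, that is orthogonal to $n_++n_-$. For small $\kappa$ it has non-zero curvature, and each line in the closure of $S(\BB)$ crosses it once, transversally and at an interior point. Fix such a $\kappa$.

Let $z\in M$. The directions of the lines of $S(\BB)$ through $z$ form an open subset of a short arc of directions. By Lemma \ref{l6}(a), its boundary is contained in $\{n_+(z),n_-(z)\}$. So this subset is empty, or it is the whole open arc between $n_+(z)$ and $n_-(z)$. The normal to $M$ bisects that arc. Thus {\it reflection in $M$ takes every line of $S(\BB)$ to a reversed line of $S(\BB)$}.

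\medskip
\noindent{\it Step 4: the obstacles.}
Let $\Pi$ be the union of the part of $G$ between $I$ and $\Sigma$ with the paths from $\Sigma$ to $M$ of all lines of $\overline\BB$, for both orders of reflection. Choose a smooth C-shaped wall which coincides with $C_\pm$ near $\Gamma_\pm$, meets $\Pi$ only along $\Gamma_\pm$, and misses the negative $z_1$-axis. Together with $I$ it is to enclose a room that contains $\Pi$ with ample space around the mirrors, so that $I$ is the only entrance. Add a small body behind $M$ whose boundary contains $M$, and call the resulting obstacle $K_0$.

To obtain $K$, add to $K_0$ small bodies at $v_1$ and $v_2$. They lie outside the circles of radii $R_1$ and $R_2$ respectively, and their boundaries contain arcs of these circles long enough to intercept the beam. To obtain $L$, add instead such bodies at $v'_1$ and $v'_2$, for the radii $R_2$ and $R_1$ respectively. All the prescribed arcs have non-zero curvature. After a small perturbation of the rest of the boundaries, the curvature has only simple zeros. Then $K$ and $L$ have finite type and no flat pieces.

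Outside the room the two obstacles agree. A geodesic from $S_0$ can enter the room only by crossing $I$ transversally, because the trajectory along $I$ is periodic. By Lemma \ref{l6}(b), it then behaves in the same way for $K$ and $L$ until it reaches $\Sigma$ along a line of $\BB$. By Steps 2 and 3, it goes on to $M$ and returns to $\Sigma$ along a reversed line of $\BB$. This line and the time of return are the same for $K$ and $L$. By Lemma \ref{l6}(c), the two geodesics then coincide again until they leave the room. The same argument applies to any later visit. Hence $\TT_K(x,y)=\TT_L(x,y)$ for all $x,y$, whichever circle $S_0$ around the obstacles is used.

The geodesic that comes in along the $z_1$-axis is reflected by $K$ at $v_1$, and almost all geodesics close to it are simply reflecting. So $v_1\in\dkso$, while $v_1\notin L$.

\medskip
\noindent{\it Step 5: regularity.}
By Lemma \ref{l1}(b), membership of $\LL_0$ now requires only that almost all geodesics be regular. Extend a simply reflecting geodesic to infinity in both directions. It fails to be regular exactly when its two points on $S_0$ are conjugate. In the plane, a point of the incoming half-line is conjugate to at most one point of the outgoing half-line, since a non-zero normal Jacobi field is affine along that half-line. The two half-lines overlap only for the null set of geodesics with a perpendicular reflection. For any other geodesic, its two points on $S_0$ vary independently as the centre and radius of $S_0$ vary. So it is regular for almost every circle $S_0$. By Fubini's theorem there is a circle for which almost all geodesics of $K$ and of $L$ are regular. A similarity takes this circle to any prescribed one, and Theorem \ref{t2} is proved.
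\eop

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{l1}:}
Let $K\in\GG$, and suppose that a line has contact of infinite order with $\dk$ at some point. In the graph representation at that point, there is a non-zero $v\in\R^d$ at which all homogeneous parts of $\phi$ of degree $\geq2$ vanish. Take $N\geq1$ as in Definition \ref{d2}, and let $F$ be the field generated by the coefficients of order $\leq N$. Let $\mu$ be the number of coefficients of orders $N+1,\dots,N+d+1$. These coefficients satisfy $d+1$ independent linear relations over $F(v)$. So they generate an extension of $F$ of transcendence degree at most $d+\mu-(d+1)<\mu$, a contradiction.

Now let $K$ have finite type. We use the following facts from \cite{MS} (see also \S24.3 in \cite{H} and Ch.~1 in \cite{PS}). The generalised geodesic flow is well defined and continuous. A generalised geodesic of finite length consists of finitely many {\it pieces}, each a straight segment or an arc of a geodesic of $\dk$. An arc of the second kind can end only where the normal curvature of $\dk$ in its direction vanishes.

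Such a zero of the normal curvature has finite order along the geodesic of $\dk$. Otherwise that geodesic, and hence $\dk$, would have contact of infinite order with the tangent line. Similarly, a straight piece ends at a zero of finite order, along its line, of a defining function of $\dk$ or $S_0$. Extend the geodesic vector field of $\dk$, the normal curvature and the reflection map smoothly to $T\R^n$.

Let $\gamma$ be tangent to $\dk$ at a unit vector $\rho$. Such vectors form a manifold $\mathcal S$ of dimension $2d-1$. We claim that the position and velocity at the end of each piece of $\gamma$ after $\rho$ have the form $\Psi(\rho)$, where $\Psi$ belongs to a countable family, independent of $\gamma$, of smooth maps from open subsets of $\mathcal S$ to $T\R^n$.

Suppose that the initial state of a piece has this form. Its duration is then a zero of finite order of $s\mapsto\psi(\rho,s)$, where $\psi$ is one of countably many smooth functions. So it is a simple zero of some derivative $\partial_s^j\psi$. By the implicit function theorem, the set $\{\partial_s^j\psi=0,\ \partial_s^{j+1}\psi\neq0\}$ is covered by countably many smooth graphs $s=s(\rho)$. Hence the final state of the piece, and its reflection, have the required form. The claim follows by induction, and the same holds backwards in time.

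Consider all geodesics that have a tangency. By the claim, their pairs of end points, their initial vectors on $S_0$, and their vectors on $\dk$ at transversal reflections form sets of Hausdorff dimension at most $2d-1$. These sets are null in the corresponding manifolds of dimension $2d$, which proves (a) and (c). For (b) it remains to discard the $\sigma$ whose geodesics have no tangency and never return to $S_0$. They form a null set, because the billiard flow preserves the Liouville measure and the phase space inside $S_0$ has finite volume.
\eop

\end{document}
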